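\documentclass[a4paper]{article}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Alg}{\mathcal{A}_d}
\newcommand{\K}{\mathcal{K}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\Pr}[1]{\operatorname{\mathbf{Pr}}\left[#1\right]}
\newcommand{\Ex}[1]{\operatorname{\mathbf{E}}\left[#1\right]}
\newcommand{\cpeel}{c_d^{\triangle}}
\newcommand{\cload}{c_d^{*}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}{Definition}

\title{Wear Leveling in Cuckoo Hashing with Deletions:\\ A Witness Tree Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In $d$-ary cuckoo hashing, every key is stored in one of $d\ge3$ random cells of a table of size $n$, and a new key may evict older ones. The \emph{wear} of a cell is the number of times it has been written. Eppstein, Goodrich, Mitzenmacher and Pszona proposed to write every new or evicted key to its least worn cell. They proved that the maximum wear is at most $\log\log n+\Oh(1)$ if there are no deletions and the load is below $1/(d(d-1))$, and they asked for an analysis that allows deletions.

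We give such an analysis. Fix any sequence of insertions of new keys and deletions, with at most $n^{d(d-2)}$ insertions. We show that the following holds with high probability after $t$ insertions, for all $t$. If the load is below the peeling threshold ($0.818$ for $d=3$), then the maximum wear is at most $\frac{\log\log n}{\log(d-1)}+\Oh(1+t/n)$. At every load below the load threshold of cuckoo hashing it is $\Oh(\log n+t/n)$. If the load is a sufficiently small constant, then the average wear is at most $(1+\epsilon)t/n+\Oh(1)$, and the maximum exceeds the average by at most $\frac{\log\log n}{\log(d-1)}+\Oh(1)$, independently of $t$. Finally, we show that the constant $1/\log(d-1)$ is exact, and that close to the load threshold the difference between the maximum and the average can grow linearly in $t/n$.
\end{abstract}

\section{Introduction}

Cuckoo hashing, introduced by Pagh and Rodler \cite{PR04} and extended to $d$ choices by Fotakis et al.\ \cite{FPSS05}, stores keys in a table of $n$ cells, one key per cell. Every key has $d$ random cells and must reside in one of them, so a lookup or a deletion inspects at most $d$ cells. A new key is written to one of its cells. If that cell is occupied, then its key is evicted and inserted in the same way. For $d\ge3$ there is a \emph{load threshold} $\cload$ such that, with high probability,\footnote{An event holds with high probability (whp) if its probability tends to $1$ as $n\to\infty$.} $cn$ keys can be stored if $c<\cload$ and cannot be stored if $c>\cload$ \cite{DGMMPR10,FP12,FM12}. For instance, $c_3^*\approx0.918$. Below the smaller \emph{peeling threshold} $\cpeel$, where $c_3^\triangle\approx0.818$, the hypergraph formed by the keys whp has an empty $2$-core \cite{Mol05}.

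In flash and phase-change memories a cell survives only a limited number of writes. The life of a table is then governed by its \emph{maximum wear}, the largest number of writes received by one cell. Keeping it small is a balanced allocation problem in which the writes are the balls. Azar et al.\ \cite{ABKU99} showed that placing each of $n$ balls in the least loaded of $d$ random bins gives maximum load $\frac{\log\log n}{\log d}+\Oh(1)$. Berenbrink et al.\ \cite{BCSV06} showed that the same expression bounds the difference between the maximum and the average for any number of balls. These results need fresh random choices for every ball. An evicted key, however, returns to the same $d$ cells each time, and it may stay in the table for arbitrarily long.

Eppstein, Goodrich, Mitzenmacher and Pszona \cite{EGMP14} proposed the natural algorithm for this setting, which we denote by $\Alg$. Every cell has a wear counter, and every new or evicted key is written to a least worn one of its $d$ cells. They proved that inserting $cn$ keys with $c<1/(d(d-1))$ gives maximum wear at most $\log\log n+\Oh(1)$ whp. Without deletions, though, a table receives at most $n$ keys in its whole life, and linear probing already has wear $1$. Wear becomes a real concern when keys come and go. Eppstein et al.\ observed in experiments that $\Alg$ does well in that case too, and they left its analysis as an open problem \cite[Section~3]{EGMP14}.

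\paragraph{Our Results.}
We analyze $\Alg$ under an arbitrary \emph{schedule} of insertions and deletions that is fixed independently of the hash values. The schedule has \emph{load} $c$ if at most $cn$ keys are present at any time. Every insertion brings a new key. Some such assumption is needed, since inserting and deleting one key $t$ times forces wear $t/d$. We allow up to $n^{d(d-2)}$ insertions. A polynomial limit is also needed, since otherwise $d+1$ present keys may eventually have the same $d$ cells.

Let $M_t$ and $A_t$ be the maximum and the average wear after $t$ insertions. Clearly $M_t\ge A_t\ge t/n$. We prove that each of the following statements holds whp, for all $t$ simultaneously.
\begin{itemize}
\item[I.] If $c<\cload$, then $A_t=\Oh(1+t/n)$ and $M_t=\Oh(\log n+t/n)$ (Theorem \ref{thm:all}).
\item[II.] If $c<\cpeel$, then (Theorem \ref{thm:peel})
\[
M_t\le\frac{\log\log n}{\log(d-1)}+\Oh(1+t/n).
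\]
\item[III.] If $c$ is at most a small constant $c_0(d,\epsilon)$, then (Theorem \ref{thm:gap})
\[
A_t\le(1+\epsilon)\frac tn+\Oh(1)
\qquad\text{and}\qquad
M_t\le A_t+\frac{\log\log n}{\log(d-1)}+\Oh(1).
\]
\end{itemize}
Thus the maximum wear is within a constant factor of optimal at every load below $\cload$ once $t\ge n\log n$, and below $\cpeel$ once $t\ge n\log\log n$.

We complement these bounds in Appendix \ref{app:lower}. If ties are broken by the order of the hash functions, then at any constant load the maximum wear reaches $\frac{\log\log n}{\log(d-1)}-\Oh(1)$, even without deletions. So the doubly logarithmic term in II and III is exact. We also give a schedule of load $c<\cload$ for which $M_t-A_t\ge t/n$ whenever $t\ge2n$. So III does not extend to all loads.

\paragraph{Comparison with Related Works.}
The closest work is \cite{EGMP14}. Its proof finds a $(d-1)$-ary tree of keys below every worn cell and uses that, at load below $1/(d(d-1))$, all components of the hypergraph have size $\Oh(\log n)$. Aum\"uller et al.\ \cite{ADW16} studied the same algorithm with explicit hash functions, also for insertions only. We know of no earlier bound on the wear of $\Alg$ under deletions. Even without deletions, statement II raises the admissible load for $d=3$ from $1/6$ to $0.818$. This covers all the loads, up to $4/5$, in the experiments of \cite{EGMP14}.

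Other insertion rules have been studied with running time as the objective. Khosla \cite{Kho13} gave a rule based on cell labels that builds a table in linear time. Random walk insertion was analyzed by Fountoulakis et al.\ \cite{FPS13}, by Walzer \cite{Wal22} below the peeling threshold, and by Bell and Frieze \cite{BF24} up to the load threshold. The expression $\frac{\log\log n}{\log(d-1)}+\Oh(1)$ also appears in the work of Jiang et al.\ \cite{JMT14}, as the number of parallel rounds needed to peel a fixed random hypergraph. If every key is deleted right after its insertion, then $\Alg$ is the $d$-choice process. Hence III can be read as an analogue of the theorem of Berenbrink et al.\ \cite{BCSV06} for a process with evictions.

\paragraph{Techniques.}
We use witness trees, which were applied to balls and bins with deletions by Cole et al.\ \cite{CFMMRSU98} and V\"ocking \cite{Voc03}. A branching argument over the keys currently in the table, as in \cite{EGMP14}, stops at worn cells that are empty. We instead assign to each cell the last key that wrote it, even if that key has been deleted. This assignment is injective. Together with a density bound in the style of \cite{FPS13}, it gives I.

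For II and III we divide time into phases and build a tree whose nodes are writes. The children of a write are the latest earlier writes to the other cells of its key. Two difficulties arise. First, a child may be much older than its parent, so there are many candidates for its key. We explore more deeply below older nodes, in such a way that the age differences add up to at most a constant times the size of the tree. Second, a key writes many times and may occur repeatedly. We show that the branches are non-backtracking walks in a graph with few short cycles, and we use this to find a tree without repetitions.

For III we must also know that few cells are far above the average. We prove this with exponential potentials, following Peres et al.\ \cite{PTW15}, and with two smoothing parameters, following Los and Sauerwald \cite{LS22}. The effect of a single eviction chain on the potential can be large. We therefore drop from the potential all cells written by evicted keys, and use the injective assignment to show that putting them back costs only a constant factor.

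\paragraph{Discussion and Open Problems.}
Between $\cpeel$ and $\cload$ our additive term is $\Oh(\log n)$, and we do not know whether it can be made $\Oh(\log\log n)$. The constant $c_0$ in III is very small. It would be interesting to find the largest load at which $M_t-A_t$ stays independent of $t$. We assume fully random hash functions throughout.

\paragraph{Outline.}
Section \ref{sec:prelim} contains the model and the preliminary lemmas. Section \ref{sec:witness} constructs the witness tree, and Section \ref{sec:main} proves the upper bounds. The appendices contain the omitted proofs and the lower bounds.

\section{Notations, Definitions and Preliminaries}\label{sec:prelim}

We fix $d\ge3$ and write $\theta=d-1$ and $D=d(d-2)$. Logarithms are natural and $n$ is sufficiently large. Constants may depend on $d$, $c$ and $\epsilon$, but not on $n$, $t$ or the schedule.

A schedule inserts $m\le n^D$ distinct keys. Each key $x$ has an independent, uniformly random ordered tuple $e(x)$ of $d$ distinct cells, which we also regard as a set. A set $U$ of cells \emph{contains} $x$ if $e(x)\subseteq U$. Initially all cells are empty and have wear $0$. To insert $x$, algorithm $\Alg$ writes $x$ to a cell of $e(x)$ of minimum wear, occupied or not, and increases the wear of that cell by one. If the cell held a key $y$, then the same step is applied to $y$, and so on. An evicted key compares all $d$ of its cells, including the one it has just left. Ties are broken by any rule that does not look at the cells of future keys. A deletion empties a cell and leaves its counter unchanged. (Counting deletions as physical writes at most doubles the number of writes to each cell.)

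We write $w(v)$ for the current wear of cell $v$, and $w_t(v)$ for its wear when the $t$-th insertion has ended. The \emph{level} of a write is the wear of its cell immediately afterwards. The \emph{keys of an interval} of consecutive insertions are those inserted during the interval and those present when it begins. This set depends only on the schedule.

\begin{defi}[Owner]
The owner of a cell of positive wear is the last key that was written to it, whether or not that key has been deleted since.
\end{defi}

Part (ii) of the next lemma is essentially the first observation of \cite[Section~3]{EGMP14}.

\begin{lem}\label{lem:owner}
At every moment between two writes:
\begin{itemize}
\item[(i)] distinct cells have distinct owners, and a key that is about to be written owns no cell;
\item[(ii)] if $x$ owns $v$, then $w(u)\ge w(v)-1$ for every $u\in e(x)$.
\end{itemize}
\end{lem}
\begin{proof}
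A key is written only when it is new or has just been overwritten, so (i) follows by induction. When $x$ was last written to $v$, the minimum wear in $e(x)$ was $w(v)-1$. Wear never decreases, which gives (ii).
\end{proof}

\begin{lem}\label{lem:share}
Let $X$ be a set of cells of positive wear. Suppose that, for every $Y\subseteq X$, the owners of $Y$ together have at least $|Y|/\rho$ cells. Then, for every $\alpha>0$,
\[
\sum_{v\in X}\e^{\alpha w(v)}\le\rho\,\e^{\alpha}\sum_{v}\e^{\alpha w(v)}.
\]
\end{lem}
\begin{proof}
For real $z$, apply the hypothesis to $Y=\{v\in X:w(v)>z\}$. By Lemma \ref{lem:owner}(ii) we get $|Y|\le\rho\,|\{u:w(u)+1>z\}|$. Multiply by $\alpha\e^{\alpha z}$ and integrate over $z\in\mathbb R$.
\end{proof}

\subsection{The Hypergraph of Keys}

We use two known thresholds. First, $\lfloor cn\rfloor$ keys whp can be assigned to distinct cells of their tuples if $c<\cload$, and whp cannot if $c>\cload$, where $0<\cload<1$ \cite{DGMMPR10,FP12,FM12}. By Hall's theorem, they cannot exactly when some set $U$ contains more than $|U|$ of them. Second, the peeling threshold \cite{Mol05} is
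\begin{equation}\label{eq:peel}
\cpeel=\min_{z>0}\frac{z}{d(1-\e^{-z})^{d-1}}<\cload .
\end{equation}

The \emph{incidence graph} of a set of keys is the bipartite graph joining each key to its $d$ cells. The \emph{cycle rank} of a connected graph is its number of edges minus its number of vertices plus one. Let $\rho_0=1-1/(5D)$. The next lemma is proved in Appendix \ref{app:prelim}. Part (iii) is the density property of \cite{FPS13}, with the error probability that we need.

\begin{lem}\label{lem:sparse}
Fix a set of at most $\kappa n$ keys, where $1\le\kappa\le4\log n$. With probability $1-n^{-D+o(1)}$ the following hold.
\begin{itemize}
\item[(i)] Every set $U$ of at most $n/(22\kappa)^2$ cells contains at most $\rho_0|U|$ of the keys.
\item[(ii)] Every connected subgraph of the incidence graph with radius at most $(\log\log n)^2$ has cycle rank at most $D$.
\item[(iii)] If there are at most $c'n$ keys, for a constant $c'<\cload$, then every set $U$ contains at most $\rho|U|$ of them, where $\rho=\rho(d,c')<1$.
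\end{itemize}
\end{lem}

We apply this lemma to $\Oh(n^{D-1})$ sets of keys, so whp it holds for all of them.

A \emph{slot} is one of the $d$ positions in the tuple of a key. Reveal the slots one at a time, in the order in which the keys are inserted. Given the past, each slot is uniform on at least $n/2$ cells. This proves the following.

\begin{lem}\label{lem:slots}
Consider $i$ conditions, each saying that two given slots hold the same cell, and $i'$ conditions, each saying that a given slot lies in a set of at most $\lambda n$ cells that is determined before the key of that slot is inserted. If no slot occurs twice, then all the conditions hold with probability at most $(2/n)^i(2\lambda)^{i'}$.
\end{lem}

\subsection{Wear of a Typical Cell}

The next lemma says that, at small load, few cells are far above the average. It is used only for Theorem \ref{thm:gap}, and its proof is in Appendix \ref{app:key}.

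\begin{lem}[Key Lemma]\label{lem:key}
For every $\epsilon>0$ there are constants $c_1,\alpha,C>0$, depending only on $d$ and $\epsilon$, such that for every schedule of load $c_1$, whp all insertions end and, for all $t\le m$,
\[
\sum_v\e^{\alpha(w_t(v)-A_t)}\le Cn
\qquad\text{and}\qquad
A_t\le(1+\epsilon)\frac tn+C .
\]
\end{lem}

\section{Witness Tree}\label{sec:witness}

Fix constants $\lambda\in(0,1)$ and $\gamma>0$, and let $q=\lceil\lambda n\rceil$. \emph{Phase} $j\ge1$ consists of insertions $(j-1)q+1,\ldots,jq$, where the last phase may be shorter. We denote its set of keys by $\K_j$. At load $c$ we have $|\K_j|\le(c+2\lambda)n$. We compare the writes of phase $j$ with a \emph{reference level} $R_j$. These are real numbers, possibly random, with
\[
R_1\ge0\qquad\text{and}\qquad R_{j+1}\ge R_j+\gamma .
\]
The \emph{excess} of a write in phase $j$ is its level minus $R_j$.

\begin{defi}[Witness Tree]\label{def:witness}
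An $h$-witness tree is a finite rooted ordered tree in which every node has $0$ or $\theta$ children. Each node $a$ is a write, of a key $x_a$ to a cell $v_a$ in a phase $j_a$. The children of an internal node $a$ are the last writes before $a$ to the cells of $e(x_a)\setminus\{v_a\}$, in the order of the tuple. The \emph{jump} of a child $b$ of $a$ is $j_a-j_b\ge0$. We require:
\begin{itemize}
\item[(W1)] Every leaf has depth at least $h$, and two nodes with the same depth and phase are both leaves or both internal.
\item[(W2)] Every internal node has excess larger than $1$.
\item[(W3)] If the tree has $s$ nodes, then its jumps add up to at most $6s/\gamma$.
\item[(W4)] Distinct nodes have distinct keys.
\end{itemize}
\end{defi}

By (W1), such a tree has at least $\theta^h$ nodes. Since $\theta\ge2$, at least half of its nodes are leaves. Its shape is determined by listing in preorder which nodes are leaves, so there are at most $2^s$ shapes with $s$ nodes.

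\begin{defi}[Event $\mathcal S$]
Let $L=n\lceil\log n\rceil$. A \emph{block} is the set of keys of the insertions $iL+1,\ldots,\min\{(i+2)L,m\}$, for an integer $0\le i<m/L$. Event $\mathcal S$ holds if every block satisfies (i) and (ii) of Lemma \ref{lem:sparse} with $\kappa=4\log n$.
\end{defi}

By Lemma \ref{lem:sparse}, $\mathcal S$ holds whp. The keys of any $L$ consecutive insertions lie in one block.

\subsection{Construction of the Witness Tree}\label{sec:construction}

Let $h=\Theta(\log\log n)$ be an integer. Let $g=g(d)$ be a positive integer with $(\rho_0^{-1}-1)\rho_0^{-(g-1)}>2D$, and put $H=h+g+2$. Suppose that some write has excess larger than $H$, and consider the first one. Let $x^*$, $j^*$ and $\ell^*$ be its key, phase and level. Using the owners at the moment just before this write, define
\[
S_0=e(x^*),\qquad
S_{i+1}=S_i\cup\bigcup_{v\in S_i}e(\text{owner of }v)\qquad(0\le i<g).
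\]
By Lemma \ref{lem:owner}(ii), every cell of $S_i$ has wear at least $\ell^*-1-i\ge1$, so these owners exist.

For every $u\in S_g\setminus S_{g-1}$ we grow a tree $T_u$. Its root, at depth $0$, is the last write to $u$ before that moment. A node of depth $i$ and phase $j$ has \emph{rank}
\begin{equation}\label{eq:rank}
h-i-2\max\{i-h,0\}+\gamma(j^*-j).
\end{equation}
A node of positive rank receives its $\theta$ children as in Definition \ref{def:witness}, and every other node is a leaf. The last term of \eqref{eq:rank} makes us explore more deeply below older writes. The term before it keeps the depth of the tree small.

\begin{lem}\label{lem:witness}
If $\mathcal S$ holds and some write has excess larger than $h+g+2$, then one of the trees $T_u$ is an $h$-witness tree.
\end{lem}

The proof is in Appendix \ref{app:witness}.

\section{Wear under Insertions and Deletions}\label{sec:main}

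\subsection{Up to the Load Threshold}

\begin{thm}\label{thm:all}
Let $c<\cload$. For every schedule of load $c$, whp all insertions of $\Alg$ end and, for all $t\le m$,
\[
A_t=\Oh(1+t/n)\qquad\text{and}\qquad M_t=\Oh(\log n+t/n).
\]
\end{thm}
\begin{proof}
Choose $\lambda$ with $c'=c+2\lambda<\cload$. Whp every $\K_j$ satisfies Lemma \ref{lem:sparse}(iii). Let $\alpha=\frac12\log(1/\rho)$, $B=1/(1-\sqrt\rho)$ and $\Phi=\sum_v\e^{\alpha w(v)}$.

Consider any moment in phase $j$, possibly during an insertion. Let $X$ be the set of cells written since the phase began, and let $\Phi'$ be the value of $\Phi$ when it began. The owners of $X$ are distinct keys of $\K_j$, so Lemma \ref{lem:share} applies. The other cells have not changed, and hence
\[
\Phi\le\Phi'+\sqrt\rho\,\Phi,\qquad\text{that is,}\qquad\Phi\le B\Phi' .
\]
Thus each phase has finitely many writes, and after $t$ insertions $\Phi\le nB^{\lceil t/q\rceil}$. The theorem follows from $\e^{\alpha M_t}\le\Phi$ and, by convexity, $n\e^{\alpha A_t}\le\Phi$.
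\end{proof}

\subsection{Up to the Peeling Threshold}

\begin{thm}\label{thm:peel}
Let $c<\cpeel$. For every schedule of load $c$, whp, for all $t\le m$,
\[
M_t\le\frac{\log\log n}{\log(d-1)}+\Oh(1+t/n).
\]
\end{thm}
\begin{proof}
Choose $\lambda$ with $c'=c+2\lambda<\cpeel$, and let $\eta=(32\e d)^{-4}$. Say that a cell $v$ is \emph{$r$-deep} in a set of keys if that set includes a complete $\theta$-ary tree of height $r$ of distinct keys attached at $v$. This means that $v$ is a cell of the root key, and that the subtrees of the root are attached in the same way at its other $\theta$ cells.

Among $\lfloor c'n\rfloor$ keys, the neighborhood of bounded radius of a fixed cell converges in distribution to a branching process in which each cell has a Poisson number of child keys with mean $dc'$ (see \cite{Mol05,JMT14}). So the probability of being $r$-deep tends to $p_{r+1}$, where
\[
p_0=1,\qquad p_{i+1}=1-\exp(-dc'p_i^{\theta}).
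\]
This sequence decreases to a fixed point $p$. If $p>0$, then $z=dc'p^\theta$ satisfies $c'=z/(d(1-\e^{-z})^\theta)$, contrary to \eqref{eq:peel}. Hence we can fix $r\ge1$ such that any given cell is $r$-deep in any given $\K_j$ with probability at most $\eta$. Set
\[
\gamma=24r\theta^{2r},\qquad R_j=\gamma j,\qquad
h=\left\lceil\log_\theta\big(4\theta^r(D+2)\log n\big)\right\rceil .
\]
We show that whp there is no $h$-witness tree. By Lemma \ref{lem:witness}, this gives $M_t\le\gamma\lceil t/q\rceil+h+g+2$, as required.

Consider an $h$-witness tree with $s$ nodes. Call a node a \emph{bud} if its subtree is complete of height $r$ and lies in a single phase. Distinct buds have disjoint subtrees, and the root is not a bud because $h>r$. Take a leaf, and let $a$ be its ancestor $r$ generations up. If no node in the $r$ generations below $a$ has a positive jump, then $a$ is a bud by (W1). By (W3), at most $6s/\gamma$ nodes have a positive jump. So the number of leaves that are not below a bud is at most
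\[
\frac{6s}{\gamma}\,r\theta^r=\frac{s}{4\theta^r}.
\]
There are at least $s/2$ leaves, so the number $k$ of buds is at least $s/(4\theta^r)$.

Delete the proper descendants of the buds, and let $s'$ be the size of the remaining tree. It has at most $2k$ leaves, so
\[
(D+2)\log n\le k\le s'\le4k .
\]
Its jumps add up to at most $6s/\gamma\le k\le s'$.

We now take a union bound over these trees for fixed $s'$. There are at most $2^{s'}$ shapes, $2^{s'}$ ways to mark the buds, $m$ phases for the root, and $4^{s'}$ ways to choose the jumps. This fixes all phases. For each of the $s'-k$ nodes $a$ that are not buds, we choose $x_a\in\K_{j_a}$ and the position of $v_a$ in its tuple, in at most $dn$ ways. These keys are distinct by (W4). The tree edges between them impose $s'-k-1$ equalities on disjoint pairs of slots. By Lemma \ref{lem:slots}, they hold with probability at most $(2/n)^{s'-k-1}$.

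Condition on the tuples of the chosen keys. This determines the cell $v_a$ of every bud $a$, and this cell must be $r$-deep in $\K_{j_a}$. By (W4), these $k$ events are certified by pairwise disjoint sets of the remaining keys. The van den Berg--Kesten--Reimer inequality \cite{Rei00} states that, in a finite product space, the probability that several events occur with disjoint certificates is at most the product of their probabilities. It gives the bound $\eta^k\le\eta^{s'/4}$. Altogether, an $h$-witness tree exists with probability at most
\[
\sum_{s'\ge(D+2)\log n}mn\,\big(32d\,\eta^{1/4}\big)^{s'}
=\sum_{s'\ge(D+2)\log n}mn\,\e^{-s'}=\Oh(1/n).\qedhere
\]
\end{proof}

\subsection{The Difference between Maximum and Average Wear}

\begin{thm}\label{thm:gap}
For every $\epsilon>0$ there is $c_0=c_0(d,\epsilon)>0$ such that for every schedule of load $c_0$, whp, for all $t\le m$,
\[
A_t\le(1+\epsilon)\frac tn+\Oh(1)
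\qquad\text{and}\qquad
M_t\le A_t+\frac{\log\log n}{\log(d-1)}+\Oh(1).
\]
\end{thm}
\begin{proof}
Take $c_1$, $\alpha$ and $C\ge1$ from Lemma \ref{lem:key}, and set
\[
\gamma=\lambda=(32\e^7d)^{-2},\qquad c_0=\min\{c_1,\lambda^d\},\qquad
h=\left\lceil\log_\theta\big((D+2)\log n\big)\right\rceil .
\]
The bound on $A_t$ is part of that lemma. As reference levels we take
\[
R_j=A_{(j-1)q}+\alpha^{-1}\log(C/\lambda).
\]
Every insertion makes at least one write, so $R_{j+1}\ge R_j+\gamma$. Let $U_j$ be the set of cells whose wear exceeds $R_j$ when phase $j$ begins. By Lemma \ref{lem:key}, whp $|U_j|\le\lambda n$ for all $j$. We show that this event and an $h$-witness tree occur together with probability $\Oh(1/n)$. Lemma \ref{lem:witness} then gives $M_t\le R_{\lceil t/q\rceil}+h+g+2\le A_t+h+\Oh(1)$.

Consider an $h$-witness tree with $s$ nodes, of which $I$ are internal. An internal node $a$ is \emph{young} if $x_a$ was inserted in phase $j_a$, and \emph{old} otherwise. A leaf with a young parent is \emph{near} if its jump is $0$, and \emph{far} otherwise. Let $b$ be a far leaf with parent $a$. The level of $b$ is at least that of $a$ minus one, so it exceeds $R_{j_a}$ by (W2). Since $b$ precedes phase $j_a$, we have $v_b\in U_{j_a}$. The set $U_{j_a}$ is determined before $x_a$ is inserted. We treat such a leaf as in \cite{Voc03}: we ignore its key and keep only the condition that the corresponding slot of $x_a$ lies in $U_{j_a}$. In this condition we replace $U_{j_a}$ by the empty set if it has more than $\lambda n$ cells.

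For the union bound, there are at most $2^s$ shapes, $2^s$ ways to choose the types of the nodes, and $m$ phases for the root. By (W3), the number of ways to choose the jumps of the internal nodes is at most
\[
\e^{6s}\Big(\sum_{J\ge0}\e^{-\lambda J}\Big)^{I}\le\e^{6s}(2/\lambda)^I .
\]
For every internal node and every near leaf $a$, we choose its key and the position of $v_a$ in its tuple. Each of these nodes except the root imposes one equality between slots, and each far leaf imposes one membership condition. Leaves with an old parent are ignored. By (W4) no slot occurs twice, so Lemma \ref{lem:slots} applies. We give one factor $2/\lambda$ to each internal node and multiply numbers of choices by probabilities. The nodes then contribute at most the following factors:
\begin{align*}
\text{young:}\quad&\tfrac2\lambda\cdot2\lambda nd\cdot\tfrac2n=8d,
&\text{near leaf:}\quad&3\lambda nd\cdot\tfrac2n=6d\lambda,\\
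\text{old:}\quad&\tfrac2\lambda\cdot\lambda^dnd\cdot\tfrac2n=4d\lambda^{\theta},
&\text{far leaf:}\quad&2\lambda .
\end{align*}
The missing equality at the root costs an extra factor of at most $n$. An old node can pass one factor $\lambda$ to each of its children. Hence the product over all nodes is at most $(8d)^s$ times one factor $\lambda$ per leaf. There are at least $s/2$ leaves, so the total probability is at most
\[
\sum_{s\ge(D+2)\log n}mn\,\big(32\e^6d\sqrt\lambda\big)^s
=\sum_{s\ge(D+2)\log n}mn\,\e^{-s}=\Oh(1/n).\qedhere
\]
\end{proof}

\appendix

\section{Omitted Proofs of Section \ref{sec:prelim}}\label{app:prelim}

\subsection{Proof of Lemma \ref{lem:sparse}}

\begin{proof}
(i) The probability that some set of $u$ cells contains $k$ of the keys is at most
\begin{equation}\label{eq:dense}
\Big(\frac{\e n}{u}\Big)^u\Big(\frac{\e\kappa n}{k}\Big)^k\Big(\frac un\Big)^{dk}.
\end{equation}
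A set with $u<d$ contains no key. For $d\le u<5D$ take $k=u$. Then \eqref{eq:dense} is $n^{-(d-2)u+o(1)}\le n^{-D+o(1)}$. Outside this event, such sets contain at most $u-1\le\rho_0u$ keys.

For $5D\le u\le n/(22\kappa)^2$ take $k=\lceil3u/4\rceil$. Then \eqref{eq:dense} is at most
\[
\Big(\frac{\e n}{u}\Big)^u\Big(4\kappa\frac{u^2}{n^2}\Big)^{3u/4}\le\Big(11\kappa\sqrt{u/n}\Big)^u .
\]
This is at most $n^{-u/5}$ for $u\le\sqrt n$, and at most $2^{-u}$ for the larger $u$. The sum over $u$ is $\Oh(n^{-D})$, and $3/4\le\rho_0$.

(ii) Suppose that a subgraph of radius at most $(\log\log n)^2$ has cycle rank larger than $D$. Take a breadth-first spanning tree from a center, $D+1$ edges outside this tree, and the tree paths from their endpoints to the center. They form a connected graph with $s=\Oh((\log\log n)^2)$ vertices and $s+D$ edges. Up to isomorphism there are at most $2\cdot4^ss^{2D+2}$ such bipartite graphs. Each can be mapped to keys and cells in at most $(\kappa n)^s$ ways. A key has $i$ given cells with probability at most $(d/n)^i$, so all edges are present with probability at most $(d/n)^{s+D}$. The product of these bounds, summed over $s$, is $n^{-D+o(1)}$.

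(iii) We may assume that there are exactly $\lfloor c'n\rfloor$ keys. Let $\xi=22^{-2}$, fix $c''\in(c',\cload)$, and put $\delta=(c''-c')\xi^d/8$. Sets with $|U|\le\xi n$ are covered by (i) with $\kappa=1$. Let $Z$ be the maximum, over sets with $|U|\ge\xi n$, of the number of keys contained in $U$ minus $|U|$.

Suppose that $Z>-2\delta n$, and fix a set $U$ that attains it. Add random keys until there are $\lfloor c''n\rfloor$. Whp more than $4\delta n$ of the new keys fall inside $U$, and then $U$ contains more than $|U|$ keys. Since $c''<\cload$, we conclude that $Z\le-2\delta n$ whp. Changing one tuple changes $Z$ by at most one, so the bounded differences inequality gives $\Pr{Z>-\delta n}=\e^{-\Omega(n)}$. We take $\rho=\max\{\rho_0,1-\delta\}$.
\end{proof}

\subsection{Proof of the Key Lemma}\label{app:key}

We may assume that $\epsilon\le1/10$. Define
\[
B=\frac1{1-\sqrt{\rho_0}},\qquad
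\alpha_1=\min\Big\{\frac{\epsilon}{20d},\ \frac12\log\frac1{\rho_0}\Big\},\qquad
\alpha_2=\frac{\alpha_1}{2(D+5)},
\]
\[
K=\Big\lceil\frac{4\log(2B)}{\epsilon\alpha_2}\Big\rceil,\qquad
\beta=\min\Big\{\frac{\epsilon}{20},\ \frac1{d\,(22(K+1))^2}\Big\},\qquad
c_1=\min\Big\{\frac{\cload}2,\ \Big(\frac{\beta}{50d^3K}\Big)^2\Big\}.
\]
We divide the insertions into \emph{windows} of length $Kn$. Let $X$ be the set of cells to which an evicted key has been written since the current window began. For $\alpha\in\{\alpha_1,\alpha_2\}$ put
\[
\Phi=\sum_v\e^{\alpha w(v)},\quad
\Phi^\circ=\sum_{v\notin X}\e^{\alpha w(v)},\quad
\Psi=\sum_v\e^{-\alpha w(v)},\quad
\Gamma=\frac{\Phi\Psi}{n^2},\quad
\Gamma^\circ=\frac{\Phi^\circ\Psi}{n^2}.
\]
When a window begins, $X$ is reset to the empty set, so $\Phi^\circ=\Phi$ at that moment.

\begin{lem}\label{lem:few}
For a schedule of load $c_1$, whp all insertions end, and at all times $|X|\le\beta n$ and $\Phi\le B\Phi^\circ$ for both values of $\alpha$.
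\end{lem}
\begin{proof}
The insertions end by Theorem \ref{thm:all}. Split a window into at most $2K/\sqrt{c_1}$ segments of at most $\lceil\sqrt{c_1}\,n\rceil$ insertions. A segment has at most $3\sqrt{c_1}\,n$ keys. A key evicted during the segment is either one of the at most $c_1n$ keys present at its beginning, or a new key that shares a cell with another key of the segment.

Reveal the tuples of the keys present at the beginning, and then those of the new keys in order of insertion. The number of new keys that share a cell with a previously revealed key is dominated by a binomial variable with parameters $\lceil\sqrt{c_1}\,n\rceil$ and $3d^2\sqrt{c_1}$. By a Chernoff bound it is at most $12d^2c_1n$, with probability $1-\e^{-\Omega(n)}$. The same holds when the new keys are revealed in reverse order. So at most $25d^2c_1n$ different keys are evicted in the segment. By a union bound, whp in every window
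\[
|X|\le d\cdot\frac{2K}{\sqrt{c_1}}\cdot25d^2c_1n\le\beta n .
\]

Whp the keys of every window satisfy Lemma \ref{lem:sparse}(i) with $\kappa=K+1$. The owners of $X$ are distinct keys of the current window, and together they have at most $d\beta n\le n/(22\kappa)^2$ cells. Lemma \ref{lem:share} now gives $\Phi-\Phi^\circ\le\rho_0\e^\alpha\Phi\le\sqrt{\rho_0}\,\Phi$.
\end{proof}

We next study one insertion. Define two probability vectors by
\[
\mu(v)=\frac{\e^{\alpha w(v)}\mathbf 1_{v\notin X}}{\Phi^\circ},\qquad
\nu(v)=\frac{\e^{-\alpha w(v)}}{\Psi}.
\]

\begin{lem}\label{lem:drift}
Condition on the history before an insertion. Suppose that $|X|\le\beta n$, and that $k\ge1$ satisfies $\mu(v),\nu(v)\le1/k$ for all $v$. Let $\Phi^\circ_+$ and $\Gamma^\circ_+$ be the values after the insertion, taken to be $0$ if it does not end. Then
\begin{align}
\Ex{(\Gamma^\circ_+)^k}&\le\Big(1-\frac{k\alpha}{4n}\Big)(\Gamma^\circ)^k+50^k,\label{eq:driftG}\\
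\Ex{(\Phi^\circ_+)^k}&\le\Big(1+\Big(1+\frac\epsilon2\Big)\frac{k\alpha}{n}\Big)(\Phi^\circ)^k.\label{eq:driftP}
\end{align}
\end{lem}
\begin{proof}
Let $V$ be the cell of the first write, and let $w$ denote the wear before the insertion. Let $\sigma$ be a median of the wear, so that at most half of the cells have wear above $\sigma$ and at most half have wear below $\sigma$.

For real $z$, let $fn$ be the number of cells with wear above $z$, and let $f^\circ n$ be the number of those outside $X$. If $V\notin X$ and $w(V)>z$, then all cells of the new key have wear above $z$, and one of them lies outside $X$. Hence
\[
\Pr{V\notin X,\ w(V)>z}\le\min\{f^d,\ df^\circ f^{d-1}\}.
\]
If $f\le1/3$, the second term is at most $f^\circ/3$. If $f>1/3$, then $f\le f^\circ/(1-3\beta)\le(1+\epsilon/4)f^\circ$, and we use the first term. So the probability is always at most $(1+\epsilon/4)f^\circ$, and it is at most $f^\circ/3$ for $z\ge\sigma$. Integrating against $\alpha\e^{\alpha z}$ gives
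\begin{equation}\label{eq:mu}
n\Ex{\mu(V)}\le\min\Big\{1+\frac\epsilon4,\ \frac13+\frac{n\e^{\alpha\sigma}}{\Phi^\circ}\Big\}.
\end{equation}
Similarly, if $yn$ cells have wear below $z$, then $\Pr{w(V)<z}\ge1-(1-y)^3$. This is always at least $y$, and it is at least $7y/4$ for $z\le\sigma$. Integrating against $\alpha\e^{-\alpha z}$ gives
\begin{equation}\label{eq:nu}
n\Ex{\nu(V)}\ge\max\Big\{1,\ \frac74\Big(1-\frac{n\e^{-\alpha\sigma}}{\Psi}\Big)\Big\}.
\end{equation}
The product of $n\e^{\alpha\sigma}/\Phi^\circ$ and $n\e^{-\alpha\sigma}/\Psi$ is $1/\Gamma^\circ$. If $\Gamma^\circ\ge25$, then one of them is at most $1/5$, and in either case \eqref{eq:mu} and \eqref{eq:nu} give
\begin{equation}\label{eq:bias}
\Ex{\mu(V)-\nu(V)}\le-\frac1{3n}.
\end{equation}

Every further write of this insertion puts its cell into $X$. Such a write cannot increase $\Phi^\circ$ or $\Psi$. Writing $\mu=\mu(V)$ and $\nu=\nu(V)$, we therefore have
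\[
\Phi^\circ_+\le\Phi^\circ\big(1+(\e^\alpha-1)\mu\big),\qquad
\Gamma^\circ_+\le\Gamma^\circ\e^{Z},\quad\text{where }Z=(\e^\alpha-1)\mu-(1-\e^{-\alpha})\nu .
\]
Here $Z\le\alpha(\mu-\nu)+\alpha^2(\mu+\nu)$ and $|kZ|\le2\alpha k\max\{\mu,\nu\}\le2\alpha$. Thus
\[
\e^{kZ}\le1+kZ+(kZ)^2\le1+k\alpha(\mu-\nu)+5k\alpha^2(\mu+\nu).
\]
Each cell equals $V$ with probability at most $d/n$, so $\Ex{\mu+\nu}\le2d/n$. If $\Gamma^\circ\ge25$, then \eqref{eq:driftG} follows from \eqref{eq:bias} and $10d\alpha\le1/12$. If $\Gamma^\circ<25$, it follows from $\Gamma^\circ_+\le\e^\alpha\Gamma^\circ\le50$. The same expansion with $\nu$ replaced by $0$ gives $(\Phi^\circ_+/\Phi^\circ)^k\le1+k\alpha(1+5\alpha)\mu$. Now \eqref{eq:driftP} follows from \eqref{eq:mu}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Fix $\alpha\in\{\alpha_1,\alpha_2\}$ and $k\ge1$. Let $\mathcal G_t$ be the event that, up to the end of insertion $t$, the conclusions of Lemma \ref{lem:few} have held, and the hypothesis of Lemma \ref{lem:drift} has held before every insertion. These events are decreasing, and $\mathcal G_t$ is determined by the first $t$ insertions. Let $y_t=\Ex{\Gamma_t^k\,\mathbf 1_{\mathcal G_t}}$, where the subscript $t$ indicates the value after insertion $t$.

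Suppose that a window begins after insertion $t_0$ and includes insertion $t$. Iterating \eqref{eq:driftG} and then using $\Gamma\le B\Gamma^\circ$, we get
\[
y_t\le B^k\Big(\e^{-k\alpha(t-t_0)/(4n)}\,y_{t_0}+Kn\,50^k\Big).
\]
Since $B\e^{-\alpha K/4}\le1/2$ and $y_0=1$, induction gives $y_{t_0}\le2Kn(50B)^k$ at the beginning of every window. Hence, for all $t$,
\begin{equation}\label{eq:moment}
y_t\le3Kn\,(50B^2)^k .
\end{equation}

First take $\alpha=\alpha_1$ and $k=1$. The condition on $\mu$ and $\nu$ is then trivial, so $\mathcal G_m$ holds whp. By \eqref{eq:moment}, Markov's inequality and a union bound, whp $\Gamma_t\le n^{D+3}$ for all $t\le m$. Therefore, for all cells $u,v$ and all $t$,
\[
\e^{\alpha_1(w_t(u)-w_t(v))}\le n^{D+5},\qquad\text{that is,}\qquad
\e^{\alpha_2(w_t(u)-w_t(v))}\le\sqrt n .
\]

Now take $\alpha=\alpha_2$ and $k=\lceil(D+3)\log n\rceil$. The last inequality and $|X|\le\beta n$ give $\mu(v),\nu(v)\le2/\sqrt n\le1/k$. So $\mathcal G_m$ again holds whp. This time \eqref{eq:moment} shows that whp $\Gamma_t\le50\e B^2$ for all $t\le m$. By convexity $\Psi_t\ge n\e^{-\alpha A_t}$, and hence
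\[
\sum_v\e^{\alpha(w_t(v)-A_t)}\le n\Gamma_t\le50\e B^2n .
\]

For the average we iterate \eqref{eq:driftP}, losing a factor $B^k$ in each window. This gives $\Ex{\Phi_t^k\,\mathbf 1_{\mathcal G_t}}\le Q_t^k$, where
\[
Q_t=n\,\e^{(1+\epsilon/2)\alpha t/n}\,B^{\lceil t/(Kn)\rceil}.
\]
By Markov's inequality, whp $n\e^{\alpha A_t}\le\Phi_t\le\e Q_t$ for all $t\le m$. Since $\log B\le\epsilon\alpha K/2$, we obtain $A_t\le(1+\epsilon)t/n+(1+\log B)/\alpha$.
\end{proof}

\section{Proof of Lemma \ref{lem:witness}}\label{app:witness}

We use the notation of Section \ref{sec:construction}. Consider a write in phase $j$ that precedes the write of $x^*$ under consideration and has level at least $\ell^*-i$. Its excess is at most $H$, whereas $\ell^*-R_{j^*}>H$. Therefore
\begin{equation}\label{eq:recent}
\gamma(j^*-j)\le R_{j^*}-R_j<i .
\end{equation}

\begin{lem}\label{lem:shape}
Every $T_u$ is well defined, has depth at most $2h$, and satisfies (W1), (W2) and (W3).
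\end{lem}
\begin{proof}
When a key is written at level $\ell$, all of its cells have wear at least $\ell-1$. So a node of depth $i$ has level at least $\ell^*-g-1-i$. If its phase is $j$, then its excess is larger than
\[
H-g-1-i+\gamma(j^*-j)=h+1-i+\gamma(j^*-j),
\]
which is at least its rank plus one. A node of positive rank thus has excess larger than $1$, which is (W2). Its level is at least $2$, so its children exist.

Nodes of depth below $h$ have positive rank, and the rank depends only on depth and phase. This is (W1). By \eqref{eq:recent}, a node of depth $i$ has $\gamma(j^*-j)<i+g+1$. So a node of depth $2h$ has rank less than $g+1-h\le0$ and is a leaf.

It remains to prove (W3). If $b$ is a child of $a$ with jump $J_b$, then
\[
\operatorname{rank}(b)\ge\operatorname{rank}(a)-3+\gamma J_b .
\]
Let $\delta(b)$ be the distance from $b$ to the nearest leaf of its subtree. The rank falls by at most $3$ along an edge and is at most $0$ at a leaf, so $\operatorname{rank}(b)\le3\delta(b)$. Since $\operatorname{rank}(a)>0$, we get $\gamma J_b\le3\delta(b)+3$.

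To each internal node $b$ associate the path that goes to its second child and then follows first children down to a leaf. This path has length at least $\delta(b)$, and paths of different nodes share no edge. Hence $\sum_b\delta(b)\le s$, where $s$ is the size of $T_u$, and so $\gamma\sum_bJ_b\le6s$.
\end{proof}

\begin{lem}\label{lem:distinct}
If $\mathcal S$ holds, then some $T_u$ satisfies (W4).
\end{lem}
\begin{proof}
All writes used in the construction have level at least $\ell^*-g-1-2h$. By \eqref{eq:recent}, they lie in $\Oh(\log\log n)$ consecutive phases. So their keys belong to one block.

Each set $S_{i+1}$ has bounded size and contains the $|S_i|$ distinct owners of $S_i$. By Lemma \ref{lem:sparse}(i), $|S_{i+1}|\ge|S_i|/\rho_0$. The choice of $g$ now gives $|S_g\setminus S_{g-1}|>2D$.

Let $F_0$ be the incidence graph of $x^*$ and the owners of $S_{g-1}$, restricted to their cells. It is connected, and its set of cells is $S_g$. Obtain $F$ from $F_0$ by adding, for every node $a$ of every $T_u$, the edge $x_av_a$ and the edges $x_av_b$ for the children $b$ of $a$. The graph $F$ is connected and has radius at most $2g+4h+2$. By Lemma \ref{lem:sparse}(ii), its cycle rank is at most $D$.

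Contract a spanning tree of $F_0$ to a single vertex $z$, keeping loops and parallel edges. Then repeatedly delete vertices of degree one other than $z$. Neither operation changes the cycle rank. In the remaining graph the numbers $\deg(v)-2$ add up to at most $2D-2$, and they are nonnegative for $v\ne z$. So $z$ has degree at most $2D$.

For $u\in S_g\setminus S_{g-1}$, the owner of $u$ is not a vertex of $F_0$, by Lemma \ref{lem:owner}(i). The edges joining these cells to their owners are thus more than $2D$ distinct edges at $z$, and one of them was deleted. For the corresponding $u$, this edge is a bridge of $F$, and the part of $F$ beyond it is a tree $P$.

A path $a_0,a_1,\ldots,a_i$ from the root of $T_u$ gives the walk
\[
u=v_{a_0},\ x_{a_0},\ v_{a_1},\ x_{a_1},\ \ldots,\ v_{a_i},\ x_{a_i}
\]
in $F$. This walk is non-backtracking. Indeed, if $b$ is a child of $a$, then $v_b\ne v_a$ by construction. Also $x_b\ne x_a$, because $x_b$ owns $v_b$ at the moment when $x_a$ is about to be written. The walk begins by crossing the bridge, so it continues as a simple path in $P$. Distinct nodes of $T_u$ give distinct walks, and distinct simple paths from one vertex of a tree have distinct endpoints. Hence the keys of $T_u$ are distinct.
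\end{proof}

Lemmas \ref{lem:shape} and \ref{lem:distinct} together prove Lemma \ref{lem:witness}.

\section{Lower Bounds}\label{app:lower}

We first show that the base $d-1$ in Theorems \ref{thm:peel} and \ref{thm:gap} cannot be improved.

\begin{thm}\label{thm:base}
Let $0<c<\cload$, and let $\Alg$ break ties in favor of the earliest position in the tuple. After $N=\lfloor cn\rfloor$ insertions and no deletions, whp $A_N=\Oh(1)$ and
\[
M_N\ge\frac{\log\log n}{\log(d-1)}-\Oh(1).
\]
\end{thm}
\begin{proof}
By Theorem \ref{thm:all}, whp all insertions end and $A_N=\Oh(1)$. We describe a component of the incidence graph that forces wear at least $h$.

Take $d$ complete $\theta$-ary trees of height $h$, where leaves have height $0$. Each node $a$ has a cell $v_a$, its \emph{home}, and a key $x_a$ whose first cell is $v_a$. The other cells of $x_a$ are the homes of the children of $a$, in order. If $a$ is a leaf, they are private cells, shared with no other key. Each node $a$ of odd height has a second key $y_a$, with first cell $v_a$ and $\theta$ private cells. One last key $x$ has the homes of the $d$ roots as its cells. The keys arrive in order of increasing height, each $y_a$ before $x_a$, and $x$ arrives last.

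At even height, $x_a$ finds its home unused and is written there at level $1$. At odd height, $y_a$ is first written to $v_a$. Then $x_a$ finds all of its cells at wear $1$ and is written to $v_a$ at level $2$, and $y_a$ moves to a private cell for good. From then on, only $x_a$ and its parent key can write to $v_a$, where the parent key of a root is $x$. They alternate, by Lemma \ref{lem:owner}(i). So if $a$ has height $i$, then the writes of the parent key to $v_a$ have levels congruent to $i$ modulo $2$.

After the insertion of $x$, this key occupies the home of a root. The key of that root must then occupy the home of a child, and so on down to a leaf. Let $\ell_i$ be the final wear of the home of height $i$ on this path, so that $\ell_i\equiv i\pmod2$. For $i<h$, the key of height $i+1$ chose this cell when its wear was $\ell_i-1$, although ties favor its own home. Hence $\ell_{i+1}\ge\ell_i$, and by parity $\ell_{i+1}\ge\ell_i+1$. Thus $\ell_h\ge h$.

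It remains to find such a component. It has $k=\Theta(\theta^h)$ keys and $\theta k+1$ cells, and we will have $k=\Oh(\log n)$. Split an initial part of the insertion order into consecutive groups $G_0,\ldots,G_{2h+2}$ with $|G_i|=\lfloor N/2^{i+1}\rfloor$. At height $i$ we require $y_a\in G_{2i}$ and $x_a\in G_{2i+1}$, and we require $x\in G_{2h+2}$. The group indices of the $k$ keys add up to $\Oh(k)$, so the keys can be chosen in at least $n^k\e^{-\Oh(k)}$ ways. They form the required pattern with probability $(1+o(1))n^{1-k}$. Given this, all other keys avoid its cells with probability $\e^{-\Oh(k)}$. So the number $Z$ of copies satisfies $\Ex{Z}\ge n\e^{-\Oh(k)}\ge\sqrt n$, for a suitable $h=\log_\theta\log n-\Oh(1)$.

The groups and the positions in the tuples determine the role of every key in a copy. Distinct copies are therefore distinct components and share no key or cell. For two disjoint choices of keys, the probability that both are copies is at most $1+\Oh(k^2/n)$ times the product of their probabilities. Hence $\Ex{Z(Z-1)}\le(1+o(1))\Ex{Z}^2$, and Chebyshev's inequality gives $Z\ge1$ whp.
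\end{proof}

We next show that Theorem \ref{thm:gap} needs a restriction on the load.

\begin{thm}\label{thm:runaway}
There are $c<\cload$ and a schedule of load $c$ with $m=n^D$ insertions such that whp $M_t-A_t\ge t/n$ for all $2n\le t\le m$.
\end{thm}
\begin{proof}
Let $\xi=44^{-2}$, $p=(\xi/3)^d$ and $r=\lceil8\e^d/p\rceil$, and let $\delta>0$ be a sufficiently small constant. The schedule inserts $\lfloor(\cload-\delta)n\rfloor$ \emph{permanent} keys. It then repeatedly inserts a \emph{temporary} key and deletes it at once. Its load is at most $\cload-\delta/2$, so whp all insertions end. We measure distances between cells by calling two cells adjacent if they belong to a common permanent key. Whp the permanent keys have the following three properties.

First, some set $U$ with $|U|\ge\xi n$ contains at least $|U|-3\delta n$ of them. To see this, add $\lceil2\delta n\rceil$ random keys. We are then above the load threshold, so whp some $U$ contains more than $|U|$ keys. Lemma \ref{lem:sparse}(i) with $\kappa=2$ gives $|U|\ge\xi n$.

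Second, at most $\xi n/2$ cells lie within distance $r$ of any set of at most $3\delta n$ cells. Indeed, for a constant $\zeta>0$, the probability that some set of at most $yn$ cells meets at least $\zeta n$ permanent keys is at most $4^n(dy)^{\zeta n}$. This tends to $0$ if $y$ is a small enough constant. Applying this statement $r$ times proves the property for small $\delta$.

Third, the set $Y$ of cells that belong to no permanent key has size at least $\e^{-d}n$. This follows from the bounded differences inequality, as $\cload<1$.

Fix permanent keys with these properties. Before a temporary key $x$ is inserted, call a cell of $U$ an \emph{exit} if it does not hold a permanent key contained in $U$. There are at most $3\delta n$ exits. So, given the past, with probability at least $p$ all cells of $x$ lie in $U$ at distance more than $r$ from every exit. In that case the insertion makes at least $r$ writes. Indeed, by induction on $i\le r$, the $i$-th write goes to a cell of $U$ within distance $i-1$ of $e(x)$, and it evicts either $x$ or a permanent key contained in $U$.

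For $t\ge2n$, at least half of the first $t$ keys are temporary. By Azuma's inequality and a union bound, whp they make at least $rpt/4$ writes, for all such $t$. Hence $nM_t\ge rpt/4\ge2\e^dt$. On the other hand, a write to $Y$ always ends the current insertion, so the total wear of $Y$ is at most $t$. We conclude that
\[
n(M_t-A_t)\ge\sum_{v\in Y}\big(M_t-w_t(v)\big)\ge\e^{-d}nM_t-t\ge t .\qedhere
\]
\end{proof}

\end{document}
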